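# Unique continuation in non-densely defined piecewise-smooth systems: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this paper a short proof is given of Szalai's unique continuation theorem for piecewise-smooth systems in Banach spaces with non-dense domain. The theorem decides how a trajectory crosses the boundary of the switching manifold when the normal discontinuity gap is positive. We show that the switching function and the displacement of the switching parameter are, up to constant factors, the positive and negative parts of one scalar function. The slope of this function is known, and its sign gives the theorem. The convolution kernel is never differentiated. The original proof takes for granted that the dynamics within the switching manifold is well posed. An example shows that this does not follow from the stated assumptions, and we prove it under a Lipschitz condition.

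## 1 Introduction

A piecewise-smooth (PWS) model has predictive value only if it determines what a trajectory does after reaching a discontinuity. In finite dimensions this usually requires an additional rule, such as Filippov's [2], and even then solutions may branch.

For relay systems the question is often posed as a complementarity problem. Van der Schaft and Schumacher [7] used this formulation to select the smooth continuation of a hybrid system. Lootsma, van der Schaft and Çamlıbel [3] applied it to linear systems with relay feedback. For systems with memory, Stewart [4] proved existence and uniqueness for convolution complementarity problems whose kernel has locally bounded variation and a symmetric positive definite limit at zero.

In infinite dimensions, Szalai [5] showed that the friction force on certain elastic structures is Lipschitz continuous at the onset of stick. In [6] he developed an abstract theory, based on evolution equations with non-dense domain [1]. Its main theorem [6, section 4.3] states that transverse trajectories have a unique continuation if a quantity called the normal discontinuity gap is positive. The proof [6, appendix C] differentiates a convolution with a discontinuous kernel and evaluates the result by a Riemann sum of finite differences. It then argues separately that the switching parameter has a continuous derivative, and finally compares the directions of two vector fields. We know of no other proof.

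In this paper we replace these steps with one first-order expansion and the identity $r=\max(r,0)-\max(-r,0)$. Reading a relay as a complementarity condition is an idea taken from [3, 7]. What we add is that a first-order expansion at a single instant suffices, so the kernel needs neither a derivative nor bounded variation. Two of the five standing assumptions of [6] are not used.

The meaning of uniqueness needs care. The proof in [6] determines which of two vector fields continues a trajectory, and takes for granted that each of them has a unique solution. We prove the theorem in full in this sense. If it is read as also asserting that the dynamics within the switching manifold is well posed, then it is false under the stated assumptions. We give a counterexample, and prove this stronger assertion under an additional condition.

The paper is organised as follows. Section 2 shows the argument on a bowed string, and section 3 sets out the general model. Section 4 contains the whole proof of the theorem. Section 5, on which the proof does not depend, treats the dynamics within the switching manifold.

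## 2 The argument through an example

For short times the linear bowed string of [6, section 2] is described by
$$
\ddot y=\pi^2(c\lambda-y),\qquad \ddot\kappa=\pi^2(c\dot\lambda-\kappa),\qquad
h=v_0-\dot y-\kappa-\tfrac12\big(\lambda-\lambda(0)\big),
$$
where $\kappa(0)=\dot\kappa(0)=0$ and $c,v_0$ are constants. The friction force $\lambda\in[-1,1]$ equals the sign of the relative velocity $h$ whenever $h\ne0$.

Suppose that $h(0)=0$ and $\lambda(0)=1$. While $\lambda$ stays near $1$, both $h$ and $\frac12(1-\lambda)$ are non-negative, and at least one of them is zero. Their difference is
$$
h-\tfrac12(1-\lambda)=v_0-\dot y-\kappa=at+o(t),\qquad a=\pi^2\big(y(0)-c\big).
$$
The slope $a$ does not depend on how $\lambda$ evolves. If $a>0$, then $h>0$ and $\lambda=1$, so the string slips. If $a<0$, then $\lambda<1$ and $h=0$, so the string sticks. The general proof is the same, with the normal discontinuity gap in place of $\frac12$.

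## 3 The corrected model

We consider $\dot x=F(x,\lambda)$ on a Banach space $X$. The parameter $\lambda\in[-1,1]$ obeys the switching law
$$
\lambda=1\ \text{ if }\ h(x)>0,\qquad \lambda=-1\ \text{ if }\ h(x)<0, \tag{3.1}
$$
where $h$ is Fréchet differentiable. The derivative with respect to the $k$th argument is denoted by $D_k$. We use the first three assumptions of [6].

**(A1)** There are a compact connected set $G\subset\mathbb R^n$ and functions $W\in C^p(\mathbb R^n\times[-1,1],X)$ and $f\in C^p(G\times[-1,1],\mathbb R^n)$, $p\ge2$, such that $F(W(y,\lambda),\lambda)=D_1W(y,\lambda)f(y,\lambda)$.

**(A2)** The derivative $A_1(y,\lambda)=D_1F(W(y,\lambda),\lambda)$ exists, and its domain does not depend on $(y,\lambda)$. The closure of this domain is denoted by $Z$.

**(A3)** For every continuously differentiable $\lambda$ and all $y(s)\in G$, $z(s)\in Z$, the system
$$
\dot y=f(y,\lambda),\qquad \dot z=A_1(y,\lambda)z-D_2W(y,\lambda)\dot\lambda \tag{3.2}
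$$
has a unique continuous solution in $G\times Z$ for $t\ge s$. It satisfies
$$
z(t)=U(t,s)z(s)-\int_s^tK(t,\tau)\dot\lambda(\tau)\,\mathrm d\tau, \tag{3.3}
$$
where $U$ is the evolution operator and $K$ is bounded, and continuous for $t>\tau$. Both $U$ and $K$ may depend on the path $(y,\lambda)$.

The *corrected model* consists of (3.2) and (3.1) with $x=W(y,\lambda)+z$. We abbreviate $h(x(t))$ to $h(t)$. The switching manifold $\Sigma$ is the set of $(y,z,\lambda)$ where $h=0$, and $\Sigma^\pm$ is its part with $\lambda=\pm1$. The model has two regimes, which we name after the string:

- the *slip dynamics* is (3.2) with $\lambda$ constant and equal to $1$ or $-1$;
- the *stick dynamics* is (3.2) with $\lambda\in[-1,1]$ and the constraint $h=0$.

**Definition 3.1.** A *continuation* of a trajectory that ends at a point $P$ at time $s$ is a solution of the corrected model on some interval $[s,s+T]$ that starts from $P$ and has $\lambda\in C^1$. Continuations that agree for small $t-s$ are identified.

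The theorem is stated in terms of two one-sided limits. For a solution of (3.2) put $\ell=Dh(x(s))$. The limits are understood as follows.

**(R1)** $\ell K(t,\tau)\to d^+$ as $t\downarrow s$ with $s\le\tau<t$.

**(R2)** The function $t\mapsto\ell U(t,s)z(s)$ has a right derivative at $t=s$, which is written $\ell A_1z$. Unless $h$ is affine, we also have $U(t,s)z(s)-z(s)=O(t-s)$.

The *normal discontinuity gap* $d$, called $d^\pm$ in [6], and the *transverse speed* $a$ are
$$
d=d^+-\ell D_2W,\qquad a=\ell D_1Wf+\ell A_1z, \tag{3.4}
$$
with all terms evaluated at time $s$. As in [6], $a$ and $d$ are functions of the point $(y,z,\lambda)$. Saying that they are defined at $P$ means that (R1) and (R2) hold, with the same limits, for all solutions of (3.2) that start from $P$.

**Remark 3.2.** These conventions ask for no more than is used in [6, appendix C]. The Riemann sum there lets both arguments of $K$ tend to $s$ and identifies the limit with $d^+$, which is (R1). The term $\ell A_1z$ enters there as the derivative of $\ell U(t,s)z(s)$. The chain rule is applied there with a right derivative of $z$ in $X$, and by (3.3) the existence of that derivative implies the bound in (R2).

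## 4 Unique continuation

We first describe how $h$ responds to a change of $\lambda$. The switching law is not yet imposed.

**Lemma 4.1.** *Assume (A1)–(A3). If a solution of (3.2) satisfies (R1) and (R2), then as $t\downarrow s$*
$$
h(t)-h(s)=a\,(t-s)-d\,\big(\lambda(t)-\lambda(s)\big)+o(t-s). \tag{4.1}
$$

*Proof.* Put $\theta=t-s$, and evaluate $f$, $D_1W$ and $D_2W$ at time $s$. Expanding $W$ to first order and using (3.3) gives
$$
x(t)-x(s)=\theta D_1Wf+\big(U(t,s)z(s)-z(s)\big)+\int_s^t\big(D_2W-K(t,\tau)\big)\dot\lambda(\tau)\,\mathrm d\tau+o(\theta).
$$
Either $h$ is affine or every term on the right is $O(\theta)$. In both cases $h(t)-h(s)=\ell\big(x(t)-x(s)\big)+o(\theta)$.

By (R2), $\ell$ maps the first two terms to $a\theta+o(\theta)$. By (R1), $\ell(D_2W-K(t,\tau))=-d+o(1)$ uniformly in $\tau\in[s,t)$. Since $\dot\lambda$ is bounded, $\ell$ maps the integral to $-d(\lambda(t)-\lambda(s))+o(\theta)$. ∎

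Thus the right derivative of $h$ is $a-d\dot\lambda$ wherever $a$ and $d$ are defined. A continuous function with zero right derivative is constant. Hence, wherever $a/d$ is defined, the stick dynamics is (3.2) together with
$$
\dot\lambda=a/d, \tag{4.2}
$$
started on $\Sigma$. This is the vector field on $\Sigma$ used in [6].

The theorem in [6] has three conditions at the end point of the trajectory: $d>0$, continuous differentiability of $t\mapsto\ell U(t,s)z(s)$, and $a\ne0$. Of the second we need only the derivative at $t=s$, which is part of the definition of $a$.

**Theorem 4.2** (Szalai). *Assume (A1)–(A3). Let a trajectory $\mathcal T$ end at $P=(y^\star,z^\star,\lambda^\star)\in\Sigma^\pm$ at time $s$. Suppose that $a$ and $d$ are defined at $P$, with $d>0$ and $a\neq0$. Then the following holds for $t-s>0$ sufficiently small.*

1. *If $\lambda^\star a>0$, then $\mathcal T$ has exactly one continuation. It is the slip trajectory from $P$, and $\lambda^\star h>0$ along it.*
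2. *If $\lambda^\star a<0$, then the continuations of $\mathcal T$ are exactly the stick trajectories from $P$. Each of them has $|\lambda|<1$ and $\dot\lambda(s)=a/d$.*

*In particular, only one of the two regimes can continue $\mathcal T$, and no continuation moves along $\Sigma^\pm$ or alternates between the regimes. If the stick dynamics in case 2 has a unique trajectory from $P$, as is taken for granted in [6], then $\mathcal T$ has exactly one continuation in both cases.*

*Proof.* For a solution of (3.2) from $P$ define
$$
p=\lambda^\star h,\qquad q=d\,(1-\lambda^\star\lambda).
$$
Since $h(s)=0$, multiplying (4.1) by $\lambda^\star$ gives
$$
p-q=\lambda^\star a\,(t-s)+o(t-s). \tag{4.3}
$$
By continuity $\lambda\ne-\lambda^\star$ for small $t-s$. As $d>0$, the switching law is therefore equivalent to
$$
p\ge0,\qquad q\ge0,\qquad pq=0 .
$$
Along any continuation, then, $p$ and $q$ are the positive and negative parts of the right side of (4.3).

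If $\lambda^\star a>0$, this forces $p>0$ and $q=0$, so $\lambda\equiv\lambda^\star$, which determines $(y,z)$ by (A3). Conversely, the solution with $\lambda\equiv\lambda^\star$ has $q=0$, hence $p>0$ by (4.3), so it obeys the switching law.

If $\lambda^\star a<0$, it forces $p=0$ and $q>0$. Thus $h\equiv0$ and $|\lambda|<1$, and (4.3) gives $\dot\lambda(s)=a/d$. Conversely, every stick trajectory obeys the switching law, because $h\equiv0$. ∎

**Remark 4.3.** The remaining assumptions of [6], normal hyperbolicity (A4) and exponential decay of $K$ (A5), were not used. Continuity of $\dot\lambda$ was not used either, only its boundedness. The argument therefore applies to any Lipschitz $\lambda$ for which (3.3), (R1) and (R2) hold, with $\dot\lambda(s)$ read as a right derivative. This also excludes switching times that accumulate at $s$ in such solutions.

**Remark 4.4.** The same view shortens the finite-dimensional companion theorem [6, section 4.2]. There $z$ is discarded, and the switching function is $h_0=h\circ W\in C^1$, with $h_0=0$ and $D_2h_0<0$ at $(y^\star,\pm1)$. Extend $h_0$ slightly beyond $\lambda=\pm1$. The Implicit Function Theorem gives a $C^1$ function $\Lambda$ such that, near this point, $h_0(y,\lambda)$ has the sign of $\Lambda(y)-\lambda$. The switching law then reads
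$$
\lambda=\max\big(-1,\min(1,\Lambda(y))\big),
$$
which turns $\dot y=f(y,\lambda)$ into a Lipschitz differential equation. As long as $y$ stays in $G$, there is a unique local solution with continuous $\lambda$ in both directions of time. No condition on the order of tangency is needed.

## 5 Dynamics within the switching manifold

In case 2 of theorem 4.2 it remains to ask whether the stick dynamics itself is well posed. We show that the assumptions of [6] do not guarantee this, and then give a condition that does.

### 5.1 An example with two stick trajectories

The example embeds Peano's classical mechanism of non-uniqueness in a non-densely defined system. Let $\mathbf c$ be the space of convergent sequences $w=(w_k)_{k\ge2}$ with the supremum norm. Put $e=(1,1,\dots)$ and $(Nw)_k=kw_k$, with domain $\{w\in\mathbf c:Nw\in\mathbf c\}$. On $X=\mathbb R\times\mathbb R\times\mathbf c$, with $x=(x_1,x_2,w)$, define
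$$
F(x,\lambda)=\big(-x_1,\ -\alpha(x_1,\lambda)x_2,\ -N(w-\lambda e)\big),\qquad h(x)=x_2-\lim_k w_k,
$$
where $\alpha(y,\lambda)=2+|y^2-\lambda|^{1/2}$. Take $W(y,\lambda)=(y,0,\lambda e)$, $f(y,\lambda)=-y$ and $G=[-2,2]$.

**Proposition 5.1.** *This system satisfies (A1)–(A5) of [6]. A slip trajectory ends at $P=(1,(0,1,0),1)$, all three conditions of Szalai's theorem hold there, and the trajectory has two distinct smooth continuations.*

*Proof.* The assumptions are checked in appendix A. It is also shown there that, for $z=(z_1,z_2,\omega)\in Z$,
$$
h=z_2-\lambda,\qquad \dot z_2=-\alpha(y,\lambda)z_2,\qquad d=1,\qquad a=-\alpha(y,\lambda)z_2 .
$$
In particular $a=-2$ at $P$. Take $s=0$, so that $y=\mathrm e^{-t}$. The solution through $P$ with $\lambda\equiv1$ and $z_1=0$, $\omega=0$ has $z_2>1$ for small $t<0$. It is therefore a slip trajectory that ends at $P$.

Stick trajectories from $P$ have $z_2=\lambda$, so they correspond to the solutions of
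$$
\dot\lambda=-\big(2+|\mathrm e^{-2t}-\lambda|^{1/2}\big)\lambda,\qquad\lambda(0)=1. \tag{5.1}
$$
One solution is $\lambda=\mathrm e^{-2t}$. For another, let $\rho$ solve the smooth problem $2\dot\rho=\mathrm e^{-2t}-2\rho-\rho^2$, $\rho(0)=0$. Since $\dot\rho(0)=\frac12$, we have $\rho>0$ for small $t>0$. Then $\lambda=\mathrm e^{-2t}-\rho^2$ satisfies
$$
\dot\lambda=-2\mathrm e^{-2t}-\rho\big(\mathrm e^{-2t}-2\rho-\rho^2\big)=-(2+\rho)\lambda,
$$
which is (5.1). ∎

Both continuations enter $\Sigma$ with $\dot\lambda(0)=-2$, as theorem 4.2 requires. They separate because (A1)–(A5) do not control how $A_1$ varies with $(y,\lambda)$.

### 5.2 A condition for well-posedness

Consider case 2 of theorem 4.2, and let $v=a/d$ at $P$. Define
$$
B_T=\big\{u\in C([s,s+T]):|u-v|\le|v|/2\big\},\qquad \lambda_u(t)=\lambda^\star+\int_s^tu(\tau)\,\mathrm d\tau .
$$
Since $\lambda^\star v<0$, the path $\lambda_u$ stays in $[-1,1]$ when $T$ is small. We assume that the coefficients of (4.2) satisfy a Lipschitz condition.

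**(L)** There are $T_0,C>0$ with the following property. For $u\in B_{T_0}$, the solution of (3.2) from $P$ with $\lambda=\lambda_u$ satisfies (R1) and (R2) at each time $t\in[s,s+T_0)$. The resulting values $a_u(t)$ and $d_u(t)$ are continuous in $t$, and for all $u,\tilde u\in B_{T_0}$
$$
|a_u(t)-a_{\tilde u}(t)|+|d_u(t)-d_{\tilde u}(t)|\le C\int_s^t|u-\tilde u|\,\mathrm d\tau .
$$

**Proposition 5.2.** *In case 2 of theorem 4.2, if (L) holds, then $\mathcal T$ has exactly one continuation.*

*Proof.* By (L), $a_u(t)$ and $d_u(t)$ depend only on the values of $u$ up to time $t$, so they are defined for $u\in B_T$ with $T<T_0$. Comparing $u$ with the constant function $v$ shows that $(a_u,d_u)\to(a,d)$ as $T\downarrow0$, uniformly in $t$ and in $u\in B_T$.

For small $T$ the map $u\mapsto a_u/d_u$ therefore sends $B_T$ into itself. By (L) its Lipschitz constant in the supremum norm is $O(T)$, so it has exactly one fixed point. By (4.2), the fixed points are exactly those $u\in B_T$ for which $h\equiv0$. This gives a continuation.

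By theorem 4.2, every continuation has $h\equiv0$ and $\dot\lambda(s)=v$. Its $\dot\lambda$ therefore lies in $B_T$ for small $T$, and must be the fixed point. ∎

**Remark 5.3.** Let $h$ be affine, and put $g(t)=\ell U(t,s)z^\star$ and $\eta(t,\tau)=\ell K(t,\tau)$. Suppose that $\dot g$, $\eta$ and $D_1\eta$ are continuous up to $\tau=t$. By (3.3) we have $\ell U(r,t)z(t)=g(r)-\int_s^t\eta(r,\tau)u(\tau)\,\mathrm d\tau$ for $r\ge t$, and so
$$
a_u(t)=\ell D_1Wf+\dot g(t)-\int_s^tD_1\eta(t,\tau)u(\tau)\,\mathrm d\tau,\qquad d_u(t)=\eta(t,t)-\ell D_2W .
$$
The functions $y$, $D_1Wf$ and $D_2W$ depend Lipschitz continuously on $\lambda$, by (A1) and Gronwall's inequality. Hence (L) holds if $\dot g$, $\eta$ and $D_1\eta$ depend Lipschitz continuously on $\lambda|_{[s,t]}$ in the supremum norm. In particular, it holds if they do not depend on $\lambda$.

## 6 Conclusion

We have shown that Szalai's theorem follows from the single expansion (4.1). A positive normal discontinuity gap makes the switching law a splitting into positive and negative parts, and the sign of the transverse speed then selects slip or stick. Only the limit of the kernel at the switching instant matters.

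Well-posedness of the stick dynamics is a separate question, which the assumptions of [6] do not settle. Condition (L) is sufficient for it. We have not checked (L) for the nonlinear string of [6].

## Appendix A: Verification of the assumptions in the example

We have $F(W(y,\lambda),\lambda)=(-y,0,0)=D_1Wf$, which is (A1).

Since $\alpha$ is continuous, $(\alpha(y+z_1,\lambda)-\alpha(y,\lambda))z_2=o(\|z\|)$. Hence
$$
A_1(y,\lambda)z=\big(-z_1,\,-\alpha(y,\lambda)z_2,\,-N\omega\big),
$$
whose domain does not depend on $(y,\lambda)$. The domain of $N$ consists of null sequences and contains all finite sequences. Thus (A2) holds with $Z=\mathbb R^2\times\mathbf c_0$, where $\mathbf c_0$ is the space of null sequences.

The interval $G$ is forward invariant and $D_2W=(0,0,e)$. The equation for $z$ splits into scalar linear equations, whose unique solution has the form (3.3) with
$$
U(t,s)z=\Big(\mathrm e^{-(t-s)}z_1,\ \mathrm e^{-\int_s^t\alpha\,\mathrm d\tau}z_2,\ \big(\mathrm e^{-k(t-s)}\omega_k\big)_k\Big),\qquad
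K(t,\tau)=\Big(0,\,0,\,\big(\mathrm e^{-k(t-\tau)}\big)_k\Big).
$$
The operator $U$ is strongly continuous on $Z$. For $t>\tau$ the kernel takes values in $Z$ and is norm-continuous, and $\|K(t,\tau)\|=\mathrm e^{-2(t-\tau)}$. This gives (A3), as well as the exponential bound (A5).

Assumption (A4) asks for continuous complementary projections $\Pi^c$ and $\Pi^s$ such that $\Pi^cD_1W=D_1W$ and $\Pi^s$ commutes with $U$. On the range of $\Pi^s$, the operator $U$ must decay faster than the linearised flow of $f$ grows or decays. Take $\Pi^cz=(z_1,0,0)$. The linearised flow of $f$ has rate $1$, and on the range of $\Pi^s$ the decay rate is at least $2$, so (A4) holds.

Finally, $h$ is linear and the limit functional vanishes on $\mathbf c_0$. Hence $h(W+z)=z_2-\lambda$ for $z\in Z$, and
$$
\ell K(t,\tau)=0\quad(t>\tau),\qquad \ell D_2W=-1,\qquad \ell D_1W=0,\qquad \ell U(t,s)z=\mathrm e^{-\int_s^t\alpha\,\mathrm d\tau}z_2 .
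$$
The last expression is continuously differentiable in $t$. Therefore (R1) and (R2) hold, with $d=1$ and $a=-\alpha z_2$.
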